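# A Complete Linear Proof System for Boolean Logic on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear inference is a valid implication between two formulas in each of which every variable occurs once. Das and Straßburger showed that no polynomial-time system of linear rules on formulas derives all of them, unless NP = coNP. This raised the question whether rules on arbitrary graphs can do better. We show that they can. We give two rules that generalise switch and medial, of which one only deletes edges and the other only adds edges. Modulo the usual unit laws, they derive every linear inference on $n$ variables with $O(n^2)$ units. With more units they polynomially simulate extended Frege, and they are complete for the maximal-clique entailment of Boolean Graph Logic. Finally, we show that the number of units an entailment needs is polynomially related to the size of a circuit witnessing it, and that without units Boolean Graph Logic has no linear axiomatisation, unless P = NP.

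## 1. Introduction

The standard proof systems for classical logic duplicate and erase formulas. Deep inference confines this behaviour to atoms [BT01], and leaves the remaining work to two *linear* rules, called *switch* and *medial*:

$$A\wedge(B\vee C)\to(A\wedge B)\vee C\qquad\qquad (A\wedge B)\vee(C\wedge D)\to(A\vee C)\wedge(B\vee D).$$

Every tautology can be encoded as a linear inference [Str12], so one might hope to do all Boolean reasoning with rules of this kind. On formulas this hope fails. Switch and medial already miss inferences with eight variables, even with the help of the units $\top$ and $\bot$ [DR23]. Moreover, no polynomial-time decidable set of linear rules is complete, unless NP = coNP [DS16].

The proof of this impossibility theorem views formulas as graphs and depends on the absence of induced paths on four vertices. To see what happens without that restriction, consider medial. Its premise $(a\wedge b)\vee(c\wedge d)$ is the graph with edges $ab$ and $cd$, and its conclusion has the further edges $ad$ and $bc$. Adding only one of them gives the path

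$$b - a - d - c,$$

which is not a formula. Still, if we read a graph as the disjunction of its maximal cliques, this path lies strictly between premise and conclusion.

Das and Straßburger [DS16, §9] therefore proposed a proof theory on arbitrary graphs. Acclavio, Horne and Straßburger [AHS22] gave one that extends multiplicative linear logic. Calk, Das and Waring [CDW20] developed the Boolean case under the name *Boolean Graph Logic*. Their complete system is not linear, and they asked whether a linear one exists: "can we establish a Boolean proof theory without any structural behaviour, such as duplication and erasure?"

In this paper we answer that question with a system called $\mathsf{GSM}$ (for *graph switch and medial*). It has the following properties.

1. *Linearity.* Its two rules change only edges. They never copy, merge, create or erase a vertex.
2. *Soundness.* The rules ignore the labels of vertices, and they are sound for all labels.
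3. *Checkability.* Their side conditions are first-order statements about neighbourhoods.
4. *Completeness.* Every valid entailment is derivable once its premise and conclusion have been padded according to the unit laws. For formulas on $n$ variables, $O(n^2)$ units suffice.

By Property 2, the units can be replaced by fresh variables. Hence tautology checking reduces in polynomial time to unit-free derivability between formulas (Corollary 4.7).

We also show that the units cannot be avoided for general graphs. Without them no linear system is complete unless P = NP, and polynomially many do not suffice unless the polynomial hierarchy collapses. We leave open whether some other system derives all inferences between *formulas* with no padding at all.

The paper is organised as follows. Section 2 recalls entailment between graphs, and Section 3 presents the system. In Section 4 we prove soundness, state completeness, and draw its consequences. Sections 5 and 6 contain the completeness proof and the simulation of extended Frege. Section 7 is devoted to the lower bounds. We discuss related work in Section 8 and conclude in Section 9.

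## 2. From Linear Formulas to Graphs

All graphs $G=\langle V_G,E_G\rangle$ are finite, simple, undirected and non-empty. We write $N_G(v)$ for the set of neighbours of $v$, and $N_G[v]=N_G(v)\cup\{v\}$. The set of maximal cliques of $G$ is $\mathrm{MC}(G)$. Note that a clique is maximal iff it is contained in no $N_G(v)$.

We write $G\vee H$ for the disjoint union of two graphs. Their join $G\wedge H$ has in addition all edges between $G$ and $H$. Empty conjunctions and disjunctions inside an expression are omitted. A **context** $C[\cdot]$ is a graph with a distinguished vertex, the hole. We obtain $C[G]$ by replacing the hole by $G$ and joining $G$ to the neighbours of the hole. The maximal cliques of $C[G]$ are those of $C[\cdot]$, with the hole, where it occurs, replaced by a maximal clique of $G$.

**Definition 2.1.** Let $G$ and $H$ have the same vertices. We say that $G$ **entails** $H$, written $G\Rightarrow H$, if every maximal clique of $G$ contains a maximal clique of $H$.

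This is the conjunctive entailment of [DS16, CDW20]. Their disjunctive entailment is obtained by complementing both graphs and exchanging them, so all our results transfer to it.

Each vertex is labelled by a variable or by one of the **units** $\top,\bot$. No variable occurs twice in a graph. A graph is **true** under an assignment if it has a maximal clique all of whose labels are true. For unit-free graphs, $G\Rightarrow H$ holds iff $H$ is true whenever $G$ is.

A **(linear) formula** is a graph built from single vertices by $\wedge$ and $\vee$. For formulas, truth has its usual meaning. A **linear inference** is an entailment between unit-free formulas. Inferences with negation, or with different variables on the two sides, reduce to this case [Das13, DR23].

**Example 2.2.** Let $\varphi$ be a set of clauses. The graph $F(\varphi)$ has a vertex for each literal over the variables of $\varphi$, and a vertex for each clause. Two literals are adjacent unless they are complementary. A clause is adjacent exactly to the literals that it does not contain. The maximal cliques of $F(\varphi)$ that consist of literals only are then the satisfying assignments of $\varphi$.

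**Definition 2.3.** The **unit laws** are

$$C[G\wedge\top]\rightsquigarrow C[G],\quad C[G\vee\bot]\rightsquigarrow C[G],\quad C[\top\vee\top]\rightsquigarrow C[\top],\quad C[\bot\wedge\bot]\rightsquigarrow C[\bot].$$

A graph $G'$ is a **padding** of $G$ if $G'\rightsquigarrow^* G$.

**Observation 2.4.** For each unit law, a $\bot$-free maximal clique of either side can be converted into one of the other side with the same variables. For the first law we remove the new $\top$, or add it if the clique meets $G$. For the third we identify the two copies of $\top$. For the other two laws nothing changes. In particular, padding preserves truth.

**Definition 2.5.** A **linear system** is a polynomial-time decidable relation $\to$ on graphs such that $G\to H$ implies $G\Rightarrow H$. For unit-free $G$ and $H$, we say that $H$ is **derivable from $G$ with $k$ units** if $G'\to^*H'$ for some paddings $G'$ of $G$ and $H'$ of $H$ that have the same labelled vertices, at most $k$ of which are units.

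Thus the unit laws are used only at the two ends of a derivation, and $k$ counts all the units that ever occur.

**Remark 2.6.** A linear inference $A\Rightarrow B$ is *nontrivial* if there is no variable $x$ such that $A[\top/x]$ implies $B[\bot/x]$. Das and Straßburger [DS16] prove that every strictly increasing chain of formulas from $A$ to $B$ then has polynomial length. Their impossibility theorem follows, since general inferences reduce to nontrivial ones. Polynomially many units do not affect this argument, because units can be simplified away from a formula. In a graph such as $F(\varphi)$ they cannot, and we will exploit this.

## 3. The Proof System

The side conditions of our rules use two notions.

**Definition 3.1.** Let $X$ be a non-empty clique of $G$. Its **star** $\mathrm{St}_G(X)$ is the subgraph of $G$ induced by $\bigcap_{x\in X}N_G[x]$.

The maximal cliques of $\mathrm{St}_G(X)$ are exactly the maximal cliques of $G$ that contain $X$.

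**Definition 3.2.** A set $S\subseteq V_G$ is **dominated** in $G$ if $S\subseteq N_G(y)$ for some vertex $y$. For $a\in S$, the **residue** of $a$ is $S\cap N_G[a]$. The set $S$ is **covered** in $G$ if there is a vertex $x$, called a **witness**, such that the residue of every $a\in S\setminus N_G(x)$ is dominated.

A dominated set is covered, with the dominating vertex as witness. Both properties persist in any graph that contains $G$ as an induced subgraph.

**Definition 3.3.** The system $\mathsf{GSM}$ consists of the following two rules, in which $G$ and $H$ have the same labelled vertices.

> **Graph switch** ($\mathsf{gs}$). $G\to H$ if $E_H\subseteq E_G$ and, for every $e\in E_G\setminus E_H$, there are a vertex or an edge $X$ of $H$ and a graph $M$ with
> $$\mathrm{St}_G(e)=\mathrm{St}_H(X)\wedge M.$$
>
> **Graph medial** ($\mathsf{gm}$). $G\to H$ if $E_G\subseteq E_H$ and, for every vertex $v$, the set $N_H(v)$ is covered in $G$.

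Both conditions are first-order, so they can be checked in polynomial time. In $\mathsf{gm}$ we only need to check the vertices whose neighbourhood changes.

**Example 3.4.** Let $B[A]_S$ be $B\vee A$ with $A$ joined to a set $S\subseteq V_B$. The two *super switch* rules of [AHS22] are

$$C[\,B[A]_S\,]\to C[B\vee A]\qquad\text{and}\qquad C[B\wedge A]\to C[\,B[A]_S\,].$$

Both are instances of $\mathsf{gs}$. For a deleted edge $ab$ with $a\in V_A$ and $b\in V_B$, take $X=\{a\}$ in the first case and $X=\{b\}$ in the second. Ordinary switch is a special case.

Ordinary medial, in any context, is an instance of $\mathsf{gm}$. For $v$ in $A$ take $v$ itself as witness. Its new neighbours lie in $D$, and their residues are dominated by any vertex of $C$. The other cases are symmetric.

**Example 3.5.** No graph lies strictly between $a\wedge(b\vee c)$ and $a\vee(b\wedge c)$. This inference both deletes and adds edges, so $\mathsf{GSM}$ needs units for it. Pad the premise with two edges $pp'$ and $qq'$, all four vertices labelled $\bot$.

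1. By $\mathsf{gm}$, add $bp$ and $cq$. This gives the path $p'-p-b-a-c-q-q'$.
2. By $\mathsf{gs}$, delete $ab$ and $ac$.
3. By $\mathsf{gm}$, add $bc$.
4. By $\mathsf{gs}$, delete all edges at $p$ and $q$.

The result is a padding of the conclusion.

## 4. Properties of the Proof System

**Theorem 4.1 (Soundness).** *$\mathsf{GSM}$ is a linear system. If $H$ is derivable from $G$ with any number of units, then $G\Rightarrow H$.*

*Proof.* Let $G\to H$ and $K\in\mathrm{MC}(G)$.

Suppose the rule is $\mathsf{gs}$. If $K$ contains no deleted edge, then $K\in\mathrm{MC}(H)$. If it contains a deleted edge $e$, then it is a maximal clique of $\mathrm{St}_H(X)\wedge M$. So it contains a maximal clique of $\mathrm{St}_H(X)$, which is maximal in $H$.

For $\mathsf{gm}$, we claim that $K$ lies in no covered set $S$. Otherwise let $x$ be a witness. By maximality there is an $a\in K\setminus N_G(x)$. Then $K$ lies in the residue of $a$, which is dominated, contradicting maximality. Hence $K$ is a clique of $H$ contained in no $N_H(v)$, so $K\in\mathrm{MC}(H)$.

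The second statement follows from Observation 2.4. ∎

Most steps in our derivations have one of three forms. A **spare edge** is a connected component with two vertices $w$ and $w'$, which we call partners. To **attach** $w$ to a set $S$ is to add all edges between $w$ and $S$.

**Lemma 4.2.**

*(a) Let $H$ arise from $G$ by deleting edges. Suppose that for each deleted edge $e$ there is a vertex $w$, isolated in $H$, such that $N_G[w]$ contains all vertices of $\mathrm{St}_G(e)$. Then $G\to H$. In particular, we can always delete all edges at a given set of vertices.*

*(b) Let $H$ arise from $G$ by deleting the edges between a vertex $y$ and a set $I\subseteq N_G(y)$, where $N_G[a]\subseteq N_G[y]$ for all $a\in I$. Then $G\to H$.*

*(c) Let $G=\Gamma\vee(w_1\wedge w_1')\vee\dots\vee(w_r\wedge w_r')$, and let $S_1,\dots,S_r$ be covered in $\Gamma$. Let $H$ arise by attaching each $w_i$ to $S_i$ and adding any edges among $w_1,\dots,w_r$. Then $G\to H$.*

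*Proof.* (a) The vertex $w$ is equal or adjacent to each end of $e$. So it belongs to $\mathrm{St}_G(e)$, where it is adjacent to all other vertices. Apply $\mathsf{gs}$ with $X=\{w\}$.

(b) We have $\mathrm{St}_G(ay)=\mathrm{St}_H(a)\wedge y$ for each $a\in I$.

(c) We apply $\mathsf{gm}$. For $v\in V_\Gamma$ take the witness $v$. The residue of a new neighbour $w_i$ is $\{w_i\}$, which is dominated by $w_i'$. For $v=w_i$ take a witness for $S_i$. The residues of elements of $S_i$ are as in $\Gamma$. Every other $a\in N_H(w_i)$ has residue $\{a\}$, which is dominated by the partner of $a$. ∎

The number of units in our derivations depends on how hard it is to find a maximal clique of $H$ inside a given one of $G$.

**Definition 4.3.** A **circuit** over $V$ of **size** $s$ is a sequence of gates $g_1,\dots,g_s$, where $g_j$ has a set of inputs $I(g_j)\subseteq V\cup\{g_1,\dots,g_{j-1}\}$. On input $\alpha\subseteq V$, an element of $V$ is true iff it is in $\alpha$, and a gate is true iff none of its inputs is true.

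Let $G$ and $H$ have vertex set $V$. A **selector** for $(G,H)$ is a circuit with distinct output gates $o_v$ $(v\in V)$ such that, for every input $\alpha\in\mathrm{MC}(G)$, the set $\{v\mid o_v\text{ is true}\}$ is a maximal clique of $H$ contained in $\alpha$.

Negation, and conjunction and disjunction of any arity, can be expressed by these NOR gates, and we use them freely. The main result of this paper is the following.

**Theorem 4.4 (Completeness).** *Let $G$ and $H$ be graphs on the same labelled vertices. From $G$, $H$ and a circuit of size $s$ with distinct outputs $o_v$, one can compute in polynomial time paddings $G'$ of $G$ and $H'$ of $H$, on the same $O(s^2)$ labelled vertices, such that $G'\to^*H'$ in $\mathsf{GSM}$ whenever the circuit is a selector for $(G,H)$.*

The proof occupies the next two sections. We first draw some consequences.

**Corollary 4.5.** *For unit-free graphs, $G\Rightarrow H$ holds iff $H$ is derivable from $G$ in $\mathsf{GSM}$ with some number of units.*

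*Proof.* If $G\Rightarrow H$, a truth table gives a selector. The converse is Theorem 4.1. ∎

**Corollary 4.6.** *Every linear inference $A\Rightarrow B$ on $n$ variables is derivable in $\mathsf{GSM}$ with $O(n^2)$ units.*

*Proof.* The following circuit has size $O(n)$. It evaluates all subformulas of $B$ and then selects subformulas from the root downwards. The root is selected. Both sides of a selected conjunction are selected. In a selected disjunction the left side is selected if it is true, and the right side otherwise. If $B$ is true, then all selected subformulas are true, and the selected variables form a maximal clique of $B$. ∎

**Corollary 4.7.** *From any Boolean expression $\varphi$ in disjunctive normal form one can compute in polynomial time two unit-free linear formulas $A_\varphi$ and $B_\varphi$ such that $\varphi$ is a tautology iff $A_\varphi\to^*B_\varphi$ in $\mathsf{GSM}$.*

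*Proof.* We may assume that no term is empty and, by adding terms $x\wedge\neg x$, that each variable occurs in both polarities. Regard the literal occurrences of $\varphi$ as distinct variables. This turns $\varphi$ into a linear formula $B$. Let $A=\bigwedge_x(X^+\vee X^-)$, where $X^+$ and $X^-$ are the conjunctions of the positive and of the negative occurrences of $x$. Then $\varphi$ is a tautology iff $A\Rightarrow B$.

Apply Theorem 4.4 to the circuit of Corollary 4.6, and replace each unit in the two paddings by a fresh variable. This does not affect derivability, because the rules ignore labels. The claim now follows from Theorems 4.1 and 4.4. ∎

If the unit laws may also be used between steps, as in the derivations modulo equations of [DS16], then small graphs suffice for all entailments.

**Corollary 4.8.** *If $G\Rightarrow H$ for unit-free graphs on $n$ vertices, then $G$ can be transformed into $H$ by $\mathsf{gs}$, $\mathsf{gm}$ and the unit laws, used in either direction, through graphs of size polynomial in $n$.*

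*Proof.* Consider first two graphs $K$ and $K'$ with the same variables. Let $T,F$ and $T',F'$ be their sets of $\top$- and $\bot$-vertices, which we take to be disjoint. Suppose that a polynomial-size circuit maps each $\bot$-free maximal clique of $K$ to one of $K'$ that has no additional variables. With fresh $\bot$-vertices $z$ and $z'$, form

$$\Big(K\wedge\bigwedge T'\Big)\vee\Big(z\wedge z'\wedge\bigwedge F'\Big)\qquad\text{and}\qquad K'\vee z\vee\bigvee F\vee\Big(z'\wedge\bigwedge T\Big).$$

These are paddings of $K$ and $K'$ on the same vertices, and they have a polynomial-size selector. It maps a clique that meets $F\cup\{z\}$ to its first vertex in that set, and it applies the given circuit to all other cliques. So Theorem 4.4 leads from $K$ to $K'$ through graphs of polynomial size.

Now list $\mathrm{MC}(G)$ lexicographically as $\alpha_1,\dots,\alpha_t$, and let $\mathcal F_i=\{\alpha_j\mid j>i\}\cup\mathrm{MC}(H)$. Membership in $\mathcal F_i$ is decided by a polynomial-size circuit. Let $\varphi_i$ be the clauses that define its gates and assert its output. Let $K_i$ be $F(\varphi_i)$, where the positive input literals are labelled by their variables, the other literals by $\top$, and the clauses by $\bot$.

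The $\bot$-free maximal cliques of $K_i$ correspond bijectively to their sets of variables, which are the members of $\mathcal F_i$. Hence the first paragraph applies to consecutive graphs in $G,K_0,\dots,K_t,H$. Between $K_{i-1}$ and $K_i$, the circuit replaces $\alpha_i$ by a fixed maximal clique of $H$ inside it, keeps all other sets, and recomputes the gates. At the two ends it keeps every set. ∎

## 5. Registers and Attachment

A vertex attached to $S$ records the fact that $S$ contains no maximal clique. Lemma 4.2(c) lets us record this fact when $S$ is covered. In this section we record it whenever it is true.

The argument is a case analysis with exponentially many steps, of which only linearly many have to be remembered at any time. The difficulty is to forget a step. If we isolate the vertex that records it, this vertex becomes a maximal clique, and by soundness it must remain one. So it can never be used again. We therefore record each step by a *clique*, and use a different clique every time, in an order in which no clique contains an earlier one.

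**Definition 5.1.** A **register** of width $k\geq 2$ has vertices $z_0,\dots,z_k$ and $z_0',\dots,z_k'$. A **state** is a set $Q\subseteq\{z_0,\dots,z_k\}$ that contains $z_0$ and at least one other vertex. Let $\ell(Q)$ be the largest index occurring in $Q$, and put

$$Y(Q)=\{z_j\mid j>\ell(Q)\},\qquad Q^+=(Q\setminus\{z_{\ell(Q)}\})\cup Y(Q).$$

The **idle** register $R(Q)$ has all edges $z_jz_j'$, and the edges $z_iz_j$ with $z_i\in Q$ and $i<j\le\ell(Q)$. To **load** it with a set $S$ of vertices outside the register is to make $Q^+$ a clique and to join $Q^+$ to $S$.

If we read a state as a binary number with digits $z_1,\dots,z_k$, then $Q^+$ is the predecessor of $Q$. Starting from the full state, we can therefore pass to a new state $2^k-2$ times.

**Lemma 5.2 (Register).** *Let $Q$ and $Q^+$ be states, let $S\subseteq V_\Gamma$, and let $L$ arise from $\Gamma\vee R(Q)$ by loading the register with $S$.*

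1. *If $S$ is covered in $\Gamma$, then $\Gamma\vee R(Q)\to L$.*
2. *$L\to\Gamma\vee R(Q^+)$.*

*Proof.* (1) We check $\mathsf{gm}$, writing $N$ for neighbourhoods in $\Gamma\vee R(Q)$. Put $\ell=\ell(Q)$, $O=Q\setminus\{z_\ell\}$ and $Y=Y(Q)$, so that $Q^+=O\cup Y$. Each vertex in $Y$ is adjacent only to its partner. We have:

$$\text{for every }a\in Q^+,\text{ the set }Q^+\cap N[a]\text{ is dominated.}\tag{$*$}$$

Indeed, for $a\in Y$ this set is $\{a\}$, which is dominated by the partner of $a$. For $a\in O$ it is $O$, which is dominated by $z_\ell$.

For $v\in S$ take the witness $v$. Its new neighbours $a$ lie in $Q^+$, and their residues are the sets in $(*)$.

For $v\in Q^+$ take a witness for $S$. The residues of elements of $S$ are as in $\Gamma$. It remains to consider $a\in N_L(v)$ inside the register.

- Let $a\in N(v)$. If $v\in Y$, then $a$ is its partner and the residue is $\{a\}$. If $v\in O$, then the new neighbours of $v$ lie in $S\cup Y$, which is disjoint from $N[a]$. In both cases $v$ dominates the residue.
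- Let $a\notin N(v)$. Then $a\in Q^+$, and one of $a,v$ is in $Y$. If $a\in Y$, the residue is $\{a\}$. If $v\in Y$, then the only vertex of $N_L(v)$ outside $S\cup Q^+$ is the partner of $v$, which is not in $N[a]$. In both cases the residue lies in $Q^+\cap N[a]$, and $(*)$ applies.

(2) The edges of $L$ among $z_0,\dots,z_k$ are exactly the $z_iz_j$ with $i<j$ and $z_i\in Q^+$. Those with $j\le\ell$ come from $R(Q)$, and the others lie inside $Q^+$. Hence $\Gamma\vee R(Q^+)$ arises from $L$ by deleting all edges $qy$ with $q\in Q^+$ and $y\in S\cup Y(Q^+)$.

The star of such an edge contains the clique $Q^+$. Its other vertices lie in $S$ if $y\in S$, and consist of $y$ alone otherwise. So $\mathrm{St}_L(qy)=Q^+\wedge M$ for some $M$. In $R(Q^+)$, the star of the edge $z_0z_{\ell(Q^+)}$ is exactly the clique $Q^+$. Thus $\mathsf{gs}$ applies. ∎

We refer to step (2) as *clearing* the register.

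**Lemma 5.3 (Attachment).** *Let $S_1,\dots,S_r\subseteq V_\Gamma$ have at most $m$ elements each, and suppose that none of them contains a maximal clique of $\Gamma$. Let $\Gamma^+$ extend $\Gamma$ by a clique $w_1,\dots,w_r$, where the further neighbours of $w_i$ are the elements of $S_i$ and a new partner $w_i'$. Then*

$$\Gamma\vee P\to^*\Gamma^+\vee P',$$

*where $P$ consists of $2r+2(m+1)(m+\lceil\log_2r\rceil+3)$ spare edges and $P'$ has no edges.*

*Proof.* Let $k=m+\lceil\log_2 r\rceil+2$. By Lemma 4.2(c), applied to empty sets, $k+1$ spare edges can be turned into an idle register in the full state. Build two registers for each *level* $0,\dots,m$.

Let $S\subseteq V_\Gamma$ contain no maximal clique of $\Gamma$, and let $j=|S|\le m$. Suppose that a register $\rho$ of level $j$ and all registers of lower level are idle. We claim that we can load $\rho$ with $S$, so that the lower registers are idle again afterwards and nothing else changes. We use induction on $j$.

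If $S$ is a clique, possibly empty, then it is not maximal. So it is dominated, and Lemma 5.2(1) applies.

Otherwise choose distinct non-adjacent $a,b\in S$. By induction, load the two registers of level $j-1$ with $S\setminus\{a\}$ and with $S\setminus\{b\}$. Let $x$ and $y$ be their respective vertices $z_0$. Then $S\setminus N(x)=\{a\}$, and the residue of $a$ lies in $S\setminus\{b\}\subseteq N(y)$. So $S$ is covered. Load $\rho$ with $S$ and clear the two registers. This proves the claim.

Now treat $S_1,\dots,S_r$ in turn. Load a register with $S_i$, so that $S_i$ is dominated. Attach a spare vertex $t_i$ to $S_i$, and clear the register. Altogether each register is loaded at most $r2^m\le2^k-2$ times, so it does not run out of states.

At this point all the $S_i$ are dominated, and a single application of Lemma 4.2(c) creates the clique $w_1,\dots,w_r$. Finally, delete all edges at the $t_i$ and in the registers by Lemma 4.2(a). ∎

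## 6. Completeness and Simulation

We can now prove Theorem 4.4. Let $V$ be the vertex set of $G$ and $H$, let $n=|V|\le s$, and suppose that the given circuit is a selector. Let $U$ consist of $V$ and the gates. Take a new vertex $\bar u$ for each $u\in U$, and put $W=U\cup\{\bar u\mid u\in U\}$. We start from

$$G'=\Big(G\wedge\bigwedge(W\setminus V)\Big)\vee P,$$

where the vertices in $W\setminus V$ are labelled $\top$, and $P$ is a supply of spare edges labelled $\bot$. Every vertex that we attach below is taken from a fresh spare edge. In the description of a step, $N$ refers to the graph just before that step.

### Evaluating the selector

For $v\in V$ let $J(v)=V\setminus N_G(v)$, and for a gate $g$ let $J(g)=\{g\}\cup I(g)$.

**Step 1.** Go through $U$, first the elements of $V$ and then the gates in order. If the current vertex $u$ is a gate, delete the edges between $u$ and $I(u)$. Then, in either case, attach a vertex $c_u$ to $W\setminus J(u)$.

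The deletion is allowed by Lemma 4.2(b). Indeed, $u$ is still adjacent to the rest of $W$ and to all the earlier vertices $c$, and elements of $W$ have no other neighbours. The attachment is allowed because $u$ then dominates $W\setminus J(u)$.

**Step 2.** For each $u\in U$ in turn, delete the edge $u\bar u$. This is Lemma 4.2(b) with $y=\bar u$, for the same reason. Afterwards $N(\bar u)$ consists of $W\setminus\{u,\bar u\}$ and all the vertices $c$.

**Step 3.** Let $D$ be the set of pairs of distinct non-adjacent vertices in $U$. These are the non-edges of $G$ and the pairs formed by a gate and one of its inputs. In a single step, add all pairs in $D$ as edges, and for each $ab\in D$ attach a vertex $d_{ab}$ to $W\setminus\{\bar a,\bar b\}$.

This is an instance of $\mathsf{gm}$:

- For the new neighbourhood of $u$ or of $\bar u$, take the witness $\bar u$. The only elements outside $N(\bar u)$ are vertices $d_{ab}$. Their residues are singletons, dominated by their partners.
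- For the new neighbourhood of $d_{ab}$, take the witness $\bar a$. There are two elements outside $N(\bar a)$. One is the partner of $d_{ab}$, whose residue is a singleton dominated by $d_{ab}$. The other is $a$, whose residue lies in $W\setminus\{b,\bar b\}\subseteq N(\bar b)$.

Now $W$ induces the graph $\bigwedge_{u\in U}(u\vee\bar u)$. Let $K\subseteq W$ be a maximal clique of the whole graph. Then $K$ contains exactly one of $u$ and $\bar u$ for each $u$. Because of the vertices $c$ and $d$, it meets each of the sets

$$J(u)\quad(u\in U),\qquad\qquad\{\bar a,\bar b\}\quad(ab\in D).\tag{1}$$

It follows that $\alpha=K\cap V$ is a maximal clique of $G$, and that a gate is in $K$ iff none of its inputs is. So the gates in $K$ are exactly those that are true on input $\alpha$.

### Recording its correctness

Since the circuit is a selector, $\{v\mid o_v\in K\}$ is contained in $\alpha$, is a clique of $H$, and is maximal in $H$. These three facts say that $K$ meets each of the sets

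$$\{v,\bar o_v\},\qquad\qquad\{\bar o_u,\bar o_v\},\qquad\qquad\{o_u\mid u\in V\setminus N_H(v)\}.\tag{2}$$

In the first and third family $v$ ranges over $V$. In the second, $uv$ ranges over the non-edges of $H$.

**Step 4.** The complements in $W$ of the sets (2) thus contain no maximal clique. By Lemma 5.3, attach vertices to these complements, and call them $a_v$, $b_{uv}$ and $f_v$ respectively. They form a clique, which we call $Z$. Then delete all edges at the vertices $c$ and $d$, by Lemma 4.2(a).

The connected component of $W$ now consists of $W$, $Z$ and the partners of the vertices in $Z$.

### Extracting the conclusion

**Step 5.** For each $v\in V$ in turn, delete the two edges $\bar o_vv$ and $\bar o_v\bar v$.

This is $\mathsf{gs}$ with $X=\{\bar o_v\}$. Among the other vertices of $W\cup Z$, only $\bar v$ and $a_v$ are not adjacent to $v$, and only $v$ is not adjacent to $\bar v$. None of $v,\bar v,a_v$ lies in the new star of $\bar o_v$. Hence the stars of the two deleted edges are the joins of that new star with $v$ and with $\bar v$.

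**Step 6.** For each $v\in V$, attach one vertex to $\{\bar v\}$ and one to $\{\bar o_v\}$. Both sets are dominated by $f_v$. We call the new edges *anchors*. They will keep these $\top$-vertices from becoming isolated. The attached vertices do not lie in the star of any edge inside $W\cup Z$.

**Step 7.** In a single step, delete

- all edges at the vertices $a_v$ and $b_{uv}$;
- all edges at $\bar v$ except its anchor, for each $v\in V$;
- all edges between $\{u,o_u\}$ and $\{v,o_v\}$, for each non-edge $uv$ of $H$.

Lemma 4.2(a) applies. An edge of the first kind has an end that becomes isolated. The star of any other edge of the second kind lies in $(W\setminus\{v,\bar o_v\})\cup Z\subseteq N[a_v]$. For the third kind, recall that neither $u$ nor $o_u$ is adjacent to $\bar o_u$, and likewise for $v$. So the star lies in $(W\setminus\{\bar o_u,\bar o_v\})\cup Z\subseteq N[b_{uv}]$.

Put $W'=(W\setminus\{\bar v\mid v\in V\})\cup\{f_v\mid v\in V\}$.

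**Step 8.** For each $v\in V$ in turn, delete the edges from $\bar o_v$ to all $u$ and $o_u$ with $u\in V\setminus N_H[v]$.

If $a$ is such a vertex, then Step 7 gives $N[a]\subseteq W'\setminus\{v,o_v\}$. This set is contained in $N[\bar o_v]$, so Lemma 4.2(b) applies.

**Step 9.** In a single step, delete all edges at the vertices $f_v$, and all edges at the vertices $\bar o_v$ except their anchors.

The star of a deleted edge at $\bar o_v$ lies in $W'\setminus\{o_u\mid u\in V\setminus N_H(v)\}\subseteq N[f_v]$. So Lemma 4.2(a) applies.

Let $H^\circ$ be $H$ with each vertex $v$ replaced by $v\wedge o_v$. We have reached the graph

$$H'=\Big(H^\circ\wedge\bigwedge_g(g\vee\bar g)\Big)\vee P'',$$

where $g$ ranges over the gates that are not outputs. Each component of $P''$ is an isolated $\bot$ or a path $\bot\wedge(\top\vee\bot)$ from Step 6. Hence $H'$ is a padding of $H$.

Steps 1, 3 and 6 use $O(s^2)$ spare edges. So does Step 4, where $r=O(n^2)$ and $m=2(n+s)$. We let $P$ have exactly the required number. The graphs $G'$ and $H'$ can be written down in polynomial time, whether or not the circuit is a selector. This completes the proof of Theorem 4.4. ∎

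### Simulating extended Frege

Only Step 4 takes more than polynomially many rule applications. It can be shortened whenever the inference has a short conventional proof.

**Theorem 6.1.** *From an extended Frege proof of a linear inference $A\Rightarrow B$, one can compute in polynomial time a $\mathsf{GSM}$-derivation from a padding of $A$ to a padding of $B$.*

*Proof.* Take the selector of Corollary 4.6. Read $\bar u$ as the negation of $u$, so that (1) and (2) become sets of clauses $\Phi$ and $\Psi$.

From $\Phi$ one proves, from the leaves upwards, that each subformula of $A$ containing a true variable is true. The only non-obvious case is a conjunction with a true variable on one side. Take $v$ on the other side. The clause $J(v)$ gives a true variable, and the clauses for $D$ force it to lie on the side of $v$. Since $\Phi$ makes some variable true, it implies $A$.

From $\Phi$ and $B$ one proves that each selected subformula is true and contains a selected variable, and that the parent of a selected subformula is selected. As exactly one side of a selected disjunction is selected, this gives $\Psi$. Both inductions are Frege proofs that can be constructed in polynomial time. Together with the given proof, they yield an extended Frege proof of each clause of $\Psi$ from $\Phi$.

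Extended resolution polynomially simulates extended Frege [CR79]. So for each $\kappa\in\Psi$ we get an extended resolution refutation of $\Phi$ together with the negations of the literals of $\kappa$. Omitting the uses of these unit clauses gives a derivation of a subclause of $\kappa$. Express the extension variables by NOR gates and append them to the selector. Their defining clauses then belong to (1), and only resolution steps remain.

Carry out Steps 1–3 for this larger selector. Then $W\setminus\kappa$ is dominated for every clause $\kappa$ in (1). Suppose that $x$ dominates $W\setminus(\kappa_1\cup\{u\})$ and that $y$ dominates $W\setminus(\kappa_2\cup\{\bar u\})$. Then $W\setminus(\kappa_1\cup\kappa_2)$ is covered with witness $x$: only $u$ can lie outside $N(x)$, and $y$ dominates its residue. So each resolution step is one application of Lemma 4.2(c).

In the end the complements of all the sets (2) are dominated. We create $Z$ by Lemma 4.2(c), isolate the other attached vertices, and continue with Steps 5–9. ∎

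## 7. The Role of the Units

We first show that no linear system is complete for Boolean Graph Logic without units. The reason is that entailment is hard even for pairs of graphs with nothing between them.

**Theorem 7.1.** *If some linear system satisfies $G\to^*H$ whenever $G\Rightarrow H$, then* P = NP.

*Proof.* Let $\varphi$ be a set of clauses, and let $\Lambda$ be the set of literal vertices of $F(\varphi)$. Extend $F(\varphi)$ to a graph $G_0$ by adding

- two adjacent vertices $u$ and $v$, both joined to $F(\varphi)$;
- a vertex $u'$ joined to $\Lambda\cup\{u\}$, and a vertex $v'$ joined to $\Lambda\cup\{v\}$;
- a set $T$ of three vertices, each adjacent to all other vertices of $G_0$.

For every pair $\{a,b\}\ne\{u,v\}$ of distinct vertices of $G_0$, add a vertex $w_{ab}$ adjacent to exactly $a$ and $b$. Call the result $G$, and let $H$ be $G$ without the edge $uv$.

A maximal clique of $G$ that does not contain both $u$ and $v$ is maximal in $H$. Call such a clique *shared*. The other maximal cliques of $G$ are the sets $\{u,v\}\cup T\cup C$ with $C\in\mathrm{MC}(F(\varphi))$. In $H$, the clique $\{u\}\cup T\cup C$ can only be extended by $u'$, and this is possible iff $C\subseteq\Lambda$. The same holds for $v$ and $v'$. Therefore $G\Rightarrow H$ iff $\varphi$ is unsatisfiable.

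A maximal clique of $H$ that is not shared can be extended in $G$ using the edge $uv$. So it lies in $N_G[u]\cap N_G[v]\subseteq V_{G_0}$, and by maximality it contains $T$.

Now let $G\Rightarrow K\Rightarrow H$. A shared clique contains a maximal clique of $K$, which in turn contains one of $H$. Hence every shared clique is maximal in $K$.

Consider a vertex $w=w_{ab}$. If $ab\in E_H$, then $\{a,b,w\}$ is shared. Otherwise $\{a,w\}$ and $\{b,w\}$ are shared, which forces $ab\notin E_K$. It follows that $E_H\subseteq E_K$, and that $K$ agrees with $H$ on $V_{G_0}$, except possibly at $uv$.

Choose $z\in T\setminus\{a,b\}$. Then $wz\notin E_K$, since otherwise $z$ would extend a shared clique. A maximal clique of $K$ through $w$ therefore contains a maximal clique of $H$ that misses $z$. The latter is shared, so the two cliques are equal. Thus $K$ has no new edges at $w$, and $K$ is $G$ or $H$.

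In a complete system, $\varphi$ is therefore unsatisfiable iff $G\to H$ is a single step. This can be decided in polynomial time. ∎

To count the units that are needed, we use the fact that only few steps of a derivation affect the original maximal cliques. Let $K_0\Rightarrow\dots\Rightarrow K_r$ be graphs on $m$ vertices, and put $L_t=E_{K_0}\cap\dots\cap E_{K_t}$. Let $\mathcal M_t$ be the set of maximal cliques of $K_t$ all of whose edges lie in $L_t$, so that $\mathcal M_0=\mathrm{MC}(K_0)$. Call the step from $K_t$ to $K_{t+1}$ **essential** if $L_{t+1}\ne L_t$.

**Lemma 7.2.** *There are at most $\binom m2$ essential steps. If $C\in\mathcal M_t$, then every maximal clique of $K_{t+1}$ inside $C$ is in $\mathcal M_{t+1}$. If the step is not essential, then $C$ itself is in $\mathcal M_{t+1}$.*

*Proof.* The first two claims follow from $L_{t+1}=L_t\cap E_{K_{t+1}}$. If $L_{t+1}=L_t$, then $C$ is a clique of $K_{t+1}$. It contains a maximal clique of $K_{t+1}$, so it is one. ∎

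This gives a converse to Theorem 4.4.

**Theorem 7.3.** *Let $G$ and $H$ be unit-free graphs on $n$ vertices. If $H$ is derivable from $G$ in $\mathsf{GSM}$ with $k$ units, then $(G,H)$ has a selector of size $O((n+k)^4)$.*

*Proof.* Put $m=n+k$. Every essential step is an instance of $\mathsf{gs}$. By the proof of Theorem 4.1 it has a selector of size $O(m^2)$: if the clique contains a deleted edge, take the first one and intersect the clique with the corresponding star $\mathrm{St}(X)$; otherwise keep the clique.

By Lemma 7.2, the composition of these at most $\binom m2$ circuits is a selector for the two paddings. It maps $\bot$-free cliques to $\bot$-free cliques. Compose it at both ends with the conversions of Observation 2.4. ∎

**Theorem 7.4.** *If some linear system derives every entailment between unit-free graphs on $n$ vertices with a number of units polynomial in $n$, then $\Sigma_2^p=\Pi_2^p$.*

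*Proof.* Entailment is $\Pi_2^p$-complete [CDW20]. We check that hardness holds for graphs on the same vertices. Given $\forall\vec x\,\exists\vec y\,\varphi$ with $\varphi$ a set of clauses, let $H$ be $F(\varphi)$ with a pendant vertex $c'$ at each clause $c$, and let

$$G=\Big(\bigwedge_i(x_i\vee\bar x_i)\wedge\bigwedge_j(y_j\wedge\bar y_j)\Big)\vee\bigvee_c(c\wedge c').$$

Each $\{c,c'\}$ is maximal in $H$. So $G\Rightarrow H$ iff the quantified formula is true.

We now show that the hypothesis places entailment in $\Sigma_2^p$. Guess paddings $G'$ and $H'$ together with their reductions by the unit laws. Guess also the essential steps $A_1\to B_1,\dots,A_q\to B_q$ of a derivation, in order, and check that they belong to the system. Put $B_0=G'$ and $A_{q+1}=H'$. For each $i\le q$, verify the following coNP statement:

> Every maximal clique of $B_i$ whose edges lie in $E_{B_0}\cap\dots\cap E_{B_i}$ is a maximal clique of $A_{i+1}$.

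By Lemma 7.2, these statements hold for the essential steps of an actual derivation. Conversely, suppose that they hold. Start from any maximal clique of $G'$, and use in alternation the statements and the entailments $A_i\Rightarrow B_i$. This produces a maximal clique of $H'$ inside it. Hence $G'\Rightarrow H'$, and so $G\Rightarrow H$. ∎

## 8. Related and Future Work

### 8.1. Linear inferences

Straßburger [Str12] showed that the linear inferences form a coNP-complete set and that switch and medial do not generate them. Smaller counterexamples are due to Das [Das13] and to Das and Rice [DR23]. The impossibility theorem, and the proposal to move to graphs, are from [DS16]. Corollary 4.6 shows that this theorem does not extend to graphs when, as in [DS16], units are allowed.

The condition on $\mathsf{gm}$ is in the spirit of the criterion for medial in [Str07]. The inference of Example 3.5 is Das's *supermix*, which he used to build exponentially long derivations between formulas [Das13]. Our registers adapt that counter so that it can store information.

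### 8.2. Proof systems on graphs

The closest earlier work is [CDW20]. It proves that evaluating a graph is NP-complete and that entailment is $\Pi_2^p$-complete, and it gives a complete system with structural rules. Corollary 4.5 and Theorem 7.1 answer its question about linear axiomatisations, with and without units respectively.

The rule $\mathsf{gs}$ extends the super switch rules of the system $\mathsf{GS}$ [AHS22]. Acclavio [Acc23] gives sequent calculi on graphs, including a classical one with weakening and contraction. The logic of $\mathsf{GS}$ differs from ours, since its prime rule is not sound for maximal-clique entailment [AHS22, §10.1]. That section also considers inferences that only delete edges. A system of such inferences has only short derivations, so it cannot satisfy Corollary 4.6 unless NP = coNP.

### 8.3. Proof complexity

Our construction uses two standard ideas: Tseitin's encoding of circuits by clauses [Tse68], and the fact that resolution needs only linear clause space [ET01].

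Other approaches to avoiding duplication change the syntax in different ways. Cirquent calculus shares subformulas [Jap08]. Subatomic logic treats atoms as connectives, and it has strictly linear systems that simulate substitution Frege [BGRS25]. In $\mathsf{GSM}$ each variable remains a single vertex, and only the edges change.

### 8.4. Open problems

The graphs in Theorem 7.1 are not formulas. So it remains open whether some linear system on graphs derives every inference between formulas with no units. By Example 3.5, $\mathsf{GSM}$ does not. We also do not know whether the bound in Corollary 4.6 can be lowered to $O(n)$.

## 9. Conclusion

Once derivations may pass through arbitrary graphs, Boolean reasoning can be carried out on a fixed set of vertices by two rules that delete and add edges. For formulas, a quadratic number of units is enough (Corollary 4.6), and the system is at least as efficient as extended Frege when more are allowed (Theorem 6.1). For arbitrary graphs, the number of units that $\mathsf{GSM}$ needs is determined, up to a polynomial, by the size of the smallest selector (Theorems 4.4 and 7.3). Under standard complexity assumptions, no linear system can dispense with the units or bound their number by a polynomial (Theorems 7.1 and 7.4).
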